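\documentclass[a4paper]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{The Bishop-Phelps theorem for bilinear forms on $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 46B20; Secondary 46B04, 46G25, 46L05}
\keywords{$C^*$-algebra, norm attaining bilinear form, multilinear form, Bishop-Phelps-Bollob\'as property.}

\begin{abstract}
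We prove that norm attaining bilinear forms are dense on $A\times B$ for arbitrary $C^*$-algebras $A$ and $B$. For infinite-dimensional algebras, the Bollob\'as version of this theorem forces commutativity up to finite-dimensional summands. The trilinear version holds for unital algebras and fails for $C_0(\R)$.
\end{abstract}

\maketitle

We begin by fixing some notation. Scalars are complex. For Banach spaces $X$ and $Y$, the bounded operators from $X$ to $Y$ form the space $\mathcal{L}(X,Y)$, and the bounded bilinear forms on $X\times Y$ form the space $\mathcal{B}(X\times Y)$, which is the dual of the projective tensor product $X\widehat{\otimes}Y$. A \emph{contraction} is an element of norm at most one. An operator or a multilinear form \emph{attains its norm} when the supremum defining its norm is a maximum. A $C^*$-algebra $A$, always nonzero, is regarded as a subalgebra of the von Neumann algebra $A^{**}$, and we put $\widetilde A=A+\mathbb{C}1\subset A^{**}$. The predual of a von Neumann algebra $\N$ is $\N_*$, and $p^\perp=1-p$ for a projection $p$. Standard facts on operator algebras can be found in \cite{Ped,Tak}.

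By the theorem of Bishop and Phelps \cite{BP}, every functional on a Banach space is a limit of norm attaining ones. Aron, Finet and Werner \cite{AFW} asked whether the same is true of bilinear forms, and proved it under the Radon-Nikod\'ym property. The general answer is negative \cite{AAP}, even for $L_1[0,1]$ \cite{Choi}. On the positive side, Alaminos, Choi, Kim and Pay\'a \cite{ACKP} obtained density on the spaces $C_0(L)$, that is, on the commutative $C^*$-algebras. A related earlier result of Schachermayer \cite{Sch} gives the density of norm attaining operators from $C(K)$ into $L_1(\mu)$.

The noncommutative problem was taken up in 2003 by Alaminos, Pay\'a and Villena \cite{APV}. They proved density under a sufficient condition on the algebra, which is satisfied by the group $C^*$-algebras of compact groups. As far as we know, the case of a general $C^*$-algebra has remained open.

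Bollob\'as \cite{Bol} refined the Bishop-Phelps theorem by also controlling the point where the norm is attained. The corresponding properties for operators and bilinear forms are the following.

\begin{definition}[\cite{AAGM,ABGM,CS}]
A pair $(X,Y)$ has the \emph{Bishop-Phelps-Bollob\'as property for bilinear forms} if to each $\eps>0$ there corresponds $\eta>0$ such that, whenever $F\in\mathcal{B}(X\times Y)$, $x_0\in X$ and $y_0\in Y$ have norm one and $|F(x_0,y_0)|>1-\eta$, there are $G$, $x$, $y$ of norm one, within distance $\eps$ of $F$, $x_0$, $y_0$ respectively, with $|G(x,y)|=1$. The \emph{Bishop-Phelps-Bollob\'as property for operators} is defined likewise, with $T\in\mathcal{L}(X,Y)$ and $\|Tx_0\|$ in place of $F$ and $|F(x_0,y_0)|$.
\end{definition}

The property for bilinear forms on $(X,Y)$ implies the property for operators on $(X,Y^*)$. Kim, Lee and Mart\'{\i}n \cite{KLM} established the former for every pair of commutative $C^*$-algebras, and Acosta \cite{A} established the latter for $(C_0(L),Y)$ when $Y$ is uniformly complex convex. Choi and Kim \cite{CK} extended the bilinear result from $c_0$ to $c_0(X)$, with $X$ uniformly convex and uniformly smooth. Operators between complex $C(K)$ spaces have been settled recently in \cite{GMR,DR}. The proofs in \cite{KLM,A,CK} cut the domain into two $\ell_\infty$-summands, and a general $C^*$-algebra has no such decompositions.

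Our main result solves the density problem for all $C^*$-algebras. In its statement, $F$ also denotes the separately weak$^*$ continuous extension of $F$ to the biduals, which is recalled below.

\begin{theorem}\label{thm:main}
For all $C^*$-algebras $A$ and $B$, the norm attaining bilinear forms are dense in $\mathcal{B}(A\times B)$. Moreover, there is a universal constant $C$ with the following property. If $\|F\|=1$, $0<\eta<1$, and $\re F(u,v)>1-\eta$ for some unitaries $u\in\widetilde A$ and $v\in\widetilde B$, then there are $G\in\mathcal{B}(A\times B)$ and positive contractions $x\in A$, $y\in B$ such that
\[
\|G-F\|\leq C\eta^{1/3}\qquad\text{and}\qquad G(ux,vy)=\|G\|.
\]
\end{theorem}

It yields a noncommutative form of Schachermayer's result.

\begin{corollary}\label{cor:predual}
For every $C^*$-algebra $A$ and every von Neumann algebra $\N$, the norm attaining operators are dense in $\mathcal{L}(A,\N_*)$.
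\end{corollary}

We also determine how far Theorem~\ref{thm:main} can be strengthened. First, the theorem of \cite{KLM} turns out to characterize commutativity.

\begin{theorem}\label{thm:bpb}
Let $A$ be a $C^*$-algebra which is not the direct sum of a commutative and a finite-dimensional $C^*$-algebra. Then $(A,\N_*)$ fails the Bishop-Phelps-Bollob\'as property for operators for every infinite-dimensional von Neumann algebra $\N$, and $(A,B)$ fails it for bilinear forms for every infinite-dimensional $C^*$-algebra $B$.

Consequently, two infinite-dimensional $C^*$-algebras with no direct summand $M_k$, $k\geq2$, have the Bishop-Phelps-Bollob\'as property for bilinear forms if and only if both are commutative.
\end{theorem}

For example, the property for bilinear forms fails for $(c_0(M_2),c_0)$ and for $(K(\ell_2),K(\ell_2))$. We do not decide here whether finite-dimensional noncommutative summands can destroy it. Second, with three or more variables, density detects the presence of a unit. Recall that separable $C^*$-algebras are $\sigma$-unital.

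\begin{theorem}\label{thm:multi}
Let $n\geq3$. The norm attaining $n$-linear forms are dense on every product of $n$ unital $C^*$-algebras. If $A$ is a $\sigma$-unital $C^*$-algebra containing a self-adjoint element with uncountable spectrum, then the norm attaining $n$-linear forms on $A$ are dense if and only if $A$ is unital.
\end{theorem}

Thus the theorem of \cite{ACKP} does not extend to three variables.

\begin{corollary}
The norm attaining trilinear forms on the complex space $C_0(\R)$ are not dense.
\end{corollary}

We turn to the proofs, starting with that of Theorem~\ref{thm:main}. The unital case is short, because the projective tensor product is then a unital Banach algebra and one can exponentiate (see the proof of Theorem~\ref{thm:multi}). Theorem~\ref{thm:multi} also shows that the unit cannot be removed by a formal argument. We will replace the exponential by a random contraction, built from many independent small perturbations of a projection.

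The first tool is the noncommutative Grothendieck inequality of Pisier \cite{Pis} and Haagerup \cite{Haa}. For a positive functional $\varphi$, write $\|z\|_\varphi=\varphi(zz^*+z^*z)^{1/2}$.

\begin{lemma}[\cite{Haa}]\label{lem:GT}
Given $C^*$-algebras $A$, $B$ and $F\in\mathcal{B}(A\times B)$, there are states $\varphi$ of $A$ and $\psi$ of $B$ such that $|F(z,w)|\leq2\|F\|\,\|z\|_\varphi\|w\|_\psi$ for all $z\in A$, $w\in B$.
\end{lemma}

Let $(\pi,H,\xi)$ and $(\pi',H',\xi')$ be the GNS triples of $\varphi$ and $\psi$. Put $R_\xi z=(\pi(z)\xi,\overline{\pi(z^*)\xi})\in H\oplus\overline H$, so that $\|R_\xi z\|=\|z\|_\varphi$, and define $R_{\xi'}$ in the same way. By the lemma,
\begin{equation}\label{eq:factor}
F(z,w)=\Phi(R_\xi z,R_{\xi'}w),\qquad \|\Phi\|\leq2\|F\|,
\end{equation}
for a bilinear form $\Phi$ on $(H\oplus\overline H)\times(H'\oplus\overline{H'})$. This formula defines a separately weak$^*$ continuous extension of $F$ to $A^{**}\times B^{**}$, which has the same norm by Goldstine's theorem.

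Second, we need the theorems of Douglas and Parrott. Rows and columns are finite matrices over a von Neumann algebra $\M$.

\begin{lemma}[\cite{Dou,Par}]\label{lem:DP}
\textup{(a)} If $S\in\M$ and $R$ is a row with $SS^*\leq RR^*$, then $S=RW$ for a column $W$ with $\|W\|\leq1$.

\textup{(b)} Let $p\in\M$ be a projection and let $a\in p\M p$, $b\in p\M p^\perp$, $c\in p^\perp\M p$ satisfy $aa^*+bb^*\leq p$ and $a^*a+c^*c\leq p$. Then $a+b+c+d$ is a contraction for some $d\in p^\perp\M p^\perp$.
\end{lemma}

In (b) one writes $b=(p-aa^*)^{1/2}X$ and $c=Y(p-a^*a)^{1/2}$ with contractions $X\in p\M p^\perp$, $Y\in p^\perp\M p$, and takes $d=-Ya^*X$.

All our random variables are defined on finite probability spaces. Given contractions $P\in\M$ and $Q\in\N$, let $\mathcal{T}(P,Q)\subset\M\widehat\otimes\N$ be the convex cone of all tensors
\begin{equation}\label{eq:cone}
Z=t\,\E(u\otimes v-P\otimes Q),
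\end{equation}
where $t>0$ and $(u,v)$ is a random pair of contractions.

\begin{lemma}\label{lem:HB}
If $\re F(Z)\leq\eps\|Z\|$ for every $Z\in\mathcal{T}(P,Q)$, then there is a bilinear form $G$ with $\|G-F\|\leq\eps$ and $G(P,Q)=\|G\|$. The same holds for any number of variables.
\end{lemma}

\begin{proof}
The function $Y\mapsto\inf\{\eps\|Y+Z\|-\re F(Z):Z\in\mathcal{T}(P,Q)\}$ is finite and sublinear. By the Hahn-Banach theorem it dominates $\re F_0$ for some complex linear functional $F_0$. Then $\|F_0\|\leq\eps$, and $\re F_0\geq\re F$ on the cone. So $G=F-F_0$ satisfies $\re G(u,v)\leq\re G(P,Q)$ for all contractions $u$ and $v$.
\end{proof}

We will use repeatedly that a contraction $u$ and a projection $P$ satisfy
\begin{equation}\label{eq:basic}
P(u-1)(u-1)^*P\leq P(2-u-u^*)P.
\end{equation}

\begin{lemma}\label{lem:drift}
Let $P$ and $Q$ be nonzero projections, and let $Z\in\mathcal{T}(P,Q)$ have norm one. Then the representation \eqref{eq:cone} can be chosen so that
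\[
P(\E u-1),\qquad(\E u-1)P,\qquad Q(\E v-1),\qquad(\E v-1)Q
\]
all have norm at most $11/t$.
\end{lemma}

\begin{proof}
Take states $\omega$, $\omega'$ with $\omega(P)=\omega'(Q)=1$, and put $\alpha=\omega(u)$, $\beta=\omega'(v)$. Multiplying $u$ by a random unimodular scalar and $v$ by its inverse, we may assume $\beta\geq0$. Slicing $Z$ with these states gives
\[
t\|\E(\beta u)-P\|\leq1,\qquad t\|\E(\alpha v)-Q\|\leq1,\qquad t\,\E(1-\beta)\leq t\,\E(1-\re\alpha\beta)\leq1.
\]
Hence $t\|\E u-P\|\leq2$, which settles the case of $u$. It also gives $t|\E(1-\alpha)|\leq2$ and $t\,\E|1-\alpha|^2\leq4$. Now
\[
Q(v-1)=Q(\alpha v-1)+(1-\alpha)Qv=Q(\alpha v-1)+(1-\alpha)Q+(1-\alpha)Q(v-1).
\]
By the first equality and \eqref{eq:basic}, the seminorm $X\mapsto\|t\,\E XX^*\|^{1/2}$ is at most $\sqrt2+2\leq4$ at $X=Q(v-1)$. The second equality and the Cauchy-Schwarz inequality then give $t\|Q(\E v-1)\|\leq1+2+8$. The last estimate follows by taking adjoints.
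\end{proof}

The next lemma is the heart of the proof. It says that a sum of independent terms $b_j$, whose right supports are spread over many almost disjoint places, is nearly of the form $\sum_jb_jW_j$ with a contractive column $W$. For this to hold, the terms must first be corrected by linear maps close to the identity.

Let $\varphi$ be a positive functional on $\M$ with $\|\varphi\|\leq1$. For an element or a row $z$, put $|z|_\varphi=\varphi(zz^*)^{1/2}$, and put $|z|_2=(\E|z|_\varphi^2)^{1/2}$ if $z$ is random. Right multiplication by a contractive matrix does not increase these seminorms. Let $\mathcal{R}_\varphi$ be the Hilbert space obtained from $(\M,|\cdot|_\varphi)$ by separation and completion. When a finite set $J$ is partitioned into $J_1,\dots,J_N$, we write $i(j)=i$ for $j\in J_i$.

\begin{lemma}\label{lem:merge}
For every $0<\delta<1$ there is $N=N(\delta)$ with the following property. Let $\M$ and $\varphi$ be as above, let $(b_j)_{j\in J}$ be independent random contractions in $\M$, where $J=J_1\sqcup\dots\sqcup J_N$, and let $r_1,\dots,r_N\in\M$ be positive with $\sum_ir_i\leq1$. Assume that
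\[
\max_i\Big\|\sum_{j\in J_i}\E b_jb_j^*\Big\|\leq\frac1N,\qquad
\sum_j\E\varphi\big(b_j(1-r_{i(j)})b_j^*\big)\leq\delta^2,\qquad
\sum_j\|\E b_j\|^2\leq\delta^2.
\]
Then there are linear maps $L_i:\M\to\mathcal{R}_\varphi$ with $|L_iz-z|_\varphi\leq\delta\|z\|$ for all $z\in\M$, and a random column $W$ with $\|W\|\leq1$, such that
\[
\Big|\sum_jb_jW_j-\sum_jL_{i(j)}(b_j-\E b_j)\Big|_2\leq9\delta.
\]
\end{lemma}

\begin{proof}
Put $k_0=\lceil\delta^{-2}\rceil$ and $\lambda_k=\delta^2(\delta/3)^{2k}$, and take $N\geq\delta^{-4}\lambda_{k_0}^{-1}$. Let $b$ be the row $(b_j)$. Call a random row $x=(x_j)_{j\in J}$ \emph{local} if each $x_j$ is a function of $b_j$. For such a row and $\lambda>0$, define
\[
c_i(x)=\Big\|\sum_{j\in J_i}\E x_j^*x_j\Big\|,\qquad
\mathcal{E}_{i,\lambda}(x)=\sum_{j\in J_i}|b_j-x_j|_2^2+\lambda c_i(x),\qquad
\mathcal{E}_\lambda=\sum_i\mathcal{E}_{i,\lambda}.
\]
Let $m_i(\lambda)$ and $m(\lambda)=\sum_im_i(\lambda)$ be the infima of $\mathcal{E}_{i,\lambda}$ and $\mathcal{E}_\lambda$ over local rows. We select $\lambda$ by the energy increment argument familiar from regularity lemmas. The function $m$ is nondecreasing with values in $[0,1]$, so some $k<k_0$ satisfies
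\begin{equation}\label{eq:increment}
m(\lambda_k)-m(\lambda_{k+1})\leq\delta^2.
\end{equation}
Fix $\lambda=\lambda_k$. Choose a local row $x$ with $\mathcal{E}_\lambda(x)\leq m(\lambda)+\delta^2$ and $\mathcal{E}_{i,\lambda}(x)\leq\mathcal{E}_{i,\lambda}(0)\leq1/N$ for every $i$. Then $c_i(x)\leq\delta^4$ and $|x|_2\leq2$.

First we show that $x_j$ is almost a linear function of $b_j$. The norm $c_i(x)$ is a maximum over the weak$^*$ compact convex set of states of $\M$. By the minimax theorem \cite{Fan}, there is a state $\sigma_i$ such that
\[
m_i(\lambda)=\inf_{y\text{ local}}\ \sum_{j\in J_i}\E\big(|b_j-y_j|_\varphi^2+\lambda\sigma_i(y_j^*y_j)\big).
\]
Let $H_i$ be the Hilbert space associated with the seminorm $(\lambda\sigma_i(z^*z))^{1/2}$. Let $\Pi_i$ be the orthogonal projection of $\mathcal{R}_\varphi\oplus H_i$ onto the closure of $\{(z,z):z\in\M\}$, and let $T_iz$ be the first coordinate of $\Pi_i(z,0)$. Then $|T_iz|_\varphi\leq\|z\|$ and
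\[
|T_iz-z|_\varphi\leq\|(z,0)-(z,z)\|\leq\delta\|z\|.
\]
Also $m_i(\lambda)=\sum_{j\in J_i}\E\|(1-\Pi_i)(b_j,0)\|^2$, so Pythagoras' theorem yields
\[
\sum_j|T_{i(j)}b_j-x_j|_2^2\leq\mathcal{E}_\lambda(x)-m(\lambda)\leq\delta^2.
\]
By the third hypothesis, it follows that $|\E x|_\varphi\leq2\delta$. Define
\[
L_iz=(T_iz)r_i+z(1-r_i),\qquad z_j=(x_j-\E x_j)r_{i(j)},\qquad S=\sum_jz_j.
\]
Then $|L_iz-z|_\varphi\leq\delta\|z\|$. The second hypothesis gives $\sum_j|L_{i(j)}b_j-x_jr_{i(j)}|_2^2\leq4\delta^2$. Since independent centered variables are orthogonal,
\begin{equation}\label{eq:m1}
\Big|S-\sum_jL_{i(j)}(b_j-\E b_j)\Big|_2\leq2\delta.
\end{equation}

Next we factor $S$ through the row $x$. Consider the self-adjoint element
\[
D=SS^*-\sum_jz_jz_j^*=\sum_{j<l}(z_jz_l^*+z_lz_j^*).
\]
The terms of the last sum are orthogonal for $|\cdot|_2$, and $\sum_l\E z_l^*z_l\leq\sum_ic_i(x)r_i^2\leq\delta^4$. Therefore
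\[
|D|_2^2\leq2\sum_{j\neq l}\E\varphi\big(z_j(\E z_l^*z_l)z_j^*\big)\leq2\delta^4|x|_2^2\leq8\delta^4,
\]
and so $\E\varphi(|D|)\leq3\delta^2$. As $SS^*\leq\sum_jz_jz_j^*+|D|$, Lemma~\ref{lem:DP}(a) gives
\[
S=\sum_jz_jW'_j+|D|^{1/2}W'_0
\]
for a random contractive column $W'$. The column $W''=(r_{i(j)}W'_j)_{j\in J}$ is contractive as well, and
\begin{equation}\label{eq:m2}
|S-xW''|_2\leq\sqrt3\,\delta+|\E x|_\varphi\leq4\delta.
\end{equation}

Finally we pass from $x$ to $b$. Let $g=\chi_{(\delta^2,\infty)}(x^*x)$, a random projection in the $J\times J$ matrices over $\M$. Then $\|x(1-g)\|\leq\delta$. With $f(t)=t^{-1}\chi_{(\delta^2,\infty)}(t)$ we have $g=x^*f(xx^*)x$ and $\|x^*f(xx^*)\|\leq1/\delta$. Hence
\[
y:=bg+x(1-g)=Yx,\qquad\text{where}\quad Y=Y_1+\chi_{[0,\delta^2]}(xx^*),\quad Y_1=bx^*f(xx^*).
\]
Since
\[
\E(Y_1|b_j)\,\E(Y_1|b_j)^*\leq\E(Y_1Y_1^*|b_j)\leq\delta^{-2}\,\E(bb^*|b_j)\leq2\delta^{-2},
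\]
we get $\|\E(Y|b_j)\|\leq3/\delta$. So the local row $\tilde x_j=\E(y_j|b_j)=\E(Y|b_j)x_j$ satisfies $c_i(\tilde x)\leq(3/\delta)^2c_i(x)$. It also satisfies
\[
|b-\tilde x|_2^2\leq|b-y|_2^2=|(b-x)(1-g)|_2^2=|b-x|_2^2-|(b-x)g|_2^2.
\]
Consequently,
\[
m(\lambda_{k+1})\leq\mathcal{E}_{\lambda_{k+1}}(\tilde x)\leq m(\lambda_k)+\delta^2-|(b-x)g|_2^2.
\]
By \eqref{eq:increment}, $|(b-x)g|_2\leq\sqrt2\,\delta$, and thus $|x-bg|_2\leq3\delta$. Together with \eqref{eq:m1} and \eqref{eq:m2}, this shows that $W=gW''$ has the required property.
\end{proof}

We can now build the random contraction. Let $\mathcal{H}_\varphi$ be the Hilbert space associated with $(\M,\|\cdot\|_\varphi)$, and write $\|z\|_2=(\E\|z\|_\varphi^2)^{1/2}$. The constants implicit in $O(\cdot)$ are universal.

\begin{lemma}\label{lem:glue}
Let $0<s<1$ and $N=N(s)$. Let $\M$, $\varphi$, $J$ and $r_i$ be as in Lemma~\ref{lem:merge}, and let $p$ be a projection with $\varphi(p^\perp)=0$. Let $(u_j)_{j\in J}$ be independent random contractions, and put $b_j=pu_jp^\perp$, $c_j=p^\perp u_jp$. Assume that
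\begin{gather*}
\sum_{j\in J_i}\max\big\{\|p(\E u_j-1)\|,\|(\E u_j-1)p\|\big\}\leq\frac{s}{2N}\qquad(1\leq i\leq N),\\
\sum_j\E\varphi\big(b_j(1-r_{i(j)})b_j^*+c_j^*(1-r_{i(j)})c_j\big)\leq s^2.
\end{gather*}
Then there are linear maps $\Lambda_i:\M\to\mathcal{H}_\varphi$, vanishing on $p^\perp\M p^\perp$ and satisfying $\|\Lambda_iz-z\|_\varphi\leq2s\|z\|$, and a random contraction $U\in\M$, such that
\begin{enumerate}
\item[(a)] $\|p(\E U-1)p-\sum_jp(\E u_j-1)p\|\leq s^2$;
\item[(b)] $\|U-p\|_2=O(\sqrt s)$;
\item[(c)] $\|U-p-\sum_j\Lambda_{i(j)}(u_j-\E u_j)\|_2=O(s)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $J=\{1,\dots,n\}$, $a_j=pu_jp$ and $\mu_j=\|\E a_j-p\|$, so that $\sum_j\mu_j\leq s/2$. By \eqref{eq:basic}, each of
\[
b_jb_j^*,\qquad c_j^*c_j,\qquad(a_j-p)(a_j-p)^*,\qquad(a_j-p)^*(a_j-p)
\]
has expectation of norm at most $2\mu_j$. So Lemma~\ref{lem:merge}, with $\delta=s$, applies to $(b_j)$ and to $(c_j^*)$. It gives maps and columns $L_i,W$ and $L_i',W'$, respectively. The map $z\mapsto pzp^\perp$ extends to a contraction $\iota:\mathcal{R}_\varphi\to\mathcal{H}_\varphi$, and the involution extends to a conjugate linear isometry of $\mathcal{H}_\varphi$. Define
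\[
\Lambda_iz=pzp+\iota L_i(pzp^\perp)+\big(\iota L_i'(pz^*p^\perp)\big)^*.
\]
Since $\|\cdot\|_\varphi$ vanishes on $p^\perp\M p^\perp$, these maps have the stated properties.

Put $a_{<j}=a_1\cdots a_{j-1}$ and $a_{>j}=a_{j+1}\cdots a_n$, empty products being $p$, and let
\[
a=a_1\cdots a_n,\qquad b=\sum_ja_{<j}b_jW_jp^\perp,\qquad c=\sum_jp^\perp(W_j')^*c_ja_{>j}.
\]
Then
\[
bb^*\leq\sum_ja_{<j}b_jb_j^*a_{<j}^*\leq\sum_ja_{<j}(p-a_ja_j^*)a_{<j}^*=p-aa^*,
\]
and likewise $c^*c\leq p-a^*a$. Lemma~\ref{lem:DP}(b) completes $a+b+c$ to a random contraction $U$.

By independence, $\E a_{<j}$ and $\E a$ lie within $s/2$ of $p$. Thus (a) follows from the identity $\E a-p=\sum_j(\E a_{<j})(\E a_j-p)$, and (b) follows from \eqref{eq:basic} applied to $U$ and $U^*$. The same inequality gives $\|\E(a_{<j}-p)(a_{<j}-p)^*\|\leq s$. As $a_{<j}$ is independent of $u_j$, we obtain
\[
\Big\|b-\sum_jb_jW_jp^\perp\Big\|_2^2\leq\sum_j\E\varphi\big((a_{<j}-p)b_jb_j^*(a_{<j}-p)^*\big)\leq\sum_j2\mu_js\leq s^2.
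\]
A symmetric estimate holds for $c$. In view of Lemma~\ref{lem:merge}, this proves the off-diagonal part of (c). For the diagonal part, write
\[
\Delta:=a-p-\sum_j(a_j-\E a_j)=\sum_j(a_{<j}-p)(a_j-\E a_j)+\sum_ja_{<j}(\E a_j-p).
\]
The last sum has operator norm at most $s/2$. The preceding one is a sum of martingale differences, so the square of its seminorm $|\cdot|_2$ is at most $\sum_j2\mu_js\leq s^2$. Hence $|\Delta|_2\leq2s$. Expanding the product from the other end gives $|\Delta^*|_2\leq2s$, and (c) follows.
\end{proof}

With these lemmas at hand, we prove the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By the Russo-Dye theorem, $\|F\|$ is the supremum of $\re F(u,v)$ over the unitaries of $\widetilde A$ and $\widetilde B$. So it suffices to prove the second assertion. Replacing $F$ by $F(u\,\cdot,v\,\cdot)$, we assume $\re F(1,1)>1-\eta$. Put $\M=A^{**}$, $\N=B^{**}$ and $s=\eta^{2/3}$, and take $\varphi$ and $\psi$ from Lemma~\ref{lem:GT}.

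Suppose that $\eps>0$ is such that no $G$ with $\|G-F\|\leq\eps$ satisfies $G(x,y)=\|G\|$ for positive contractions $x\in A$, $y\in B$. We must show that $\eps=O(\sqrt s)$.

Let $(e_\alpha)$ and $(f_\alpha)$ be increasing approximate units of $A$ and $B$ with a common index set. Put
\[
P_\alpha=\chi_{[1/2,1]}(e_\alpha)\in\M,\qquad x_\alpha=\min\{1,2e_\alpha\}\in A,
\]
and define $Q_\alpha$ and $y_\alpha$ from $f_\alpha$ in the same way. We may assume that these projections are nonzero. Since $\|P_\alpha\pm(x_\alpha-P_\alpha)\|\leq1$, and similarly for $Q_\alpha$, a form $G$ on $\M\times\N$ with $G(P_\alpha,Q_\alpha)=\|G\|$ also satisfies $G(x_\alpha,y_\alpha)=\|G\|$. By our assumption and Lemma~\ref{lem:HB}, there are therefore tensors
\[
Z_\alpha=t_\alpha\E(u_\alpha\otimes v_\alpha-P_\alpha\otimes Q_\alpha),\qquad\|Z_\alpha\|=1,\qquad\re F(Z_\alpha)>\eps.
\]
We represent them as in Lemma~\ref{lem:drift}. By \eqref{eq:basic}, the normal positive maps
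\[
\Theta_\alpha(z)=t_\alpha P_\alpha\,\E\big((u_\alpha-1)z(u_\alpha-1)^*+(u_\alpha-1)^*z(u_\alpha-1)\big)P_\alpha\qquad(z\in\M)
\]
have norm at most $44$. From now on, limits in $\alpha$ are taken along an ultrafilter containing all tails of the index set. Let $\sigma\in A^*$ be the weak$^*$ limit of the functionals $\varphi\circ\Theta_\alpha|_A$, extended normally to $\M$.

\emph{Choice of the projections.} Put $\gamma=(s^2/200)^2$. Since $P_\beta^\perp\leq2(1-e_\beta)$, the projections $P_\beta$ tend $\sigma$-strongly to $1$. The functional $F(\cdot,1)$ is normal. So we can fix $\beta$ such that $p=P_\beta$ satisfies
\begin{equation}\label{eq:choice}
\varphi(p^\perp)\leq\gamma,\qquad\sigma(1-e_\beta)\leq\gamma,\qquad|F(z-pzp,1)|\leq\gamma\|z\|\quad(z\in\M),
\end{equation}
and $q=Q_\beta$ satisfies the analogous conditions in the second variable.

As $p=x_\beta p$, we have $\|P_\alpha^\perp p\|\to0$. Hence, for large $\alpha$, there are unitaries $w_\alpha\in\M$ with $\|w_\alpha-1\|\to0$ and $p\leq w_\alpha P_\alpha w_\alpha^*$. Conjugate $u_\alpha$ and $P_\alpha$ by $w_\alpha$, and do the same in the second variable. This changes $Z_\alpha$ and $\Theta_\alpha$ by $o(1)$ in norm, and it preserves $\|Z_\alpha\|$ and the bounds of Lemma~\ref{lem:drift}. So we may assume that
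\[
p\leq P_\alpha,\qquad q\leq Q_\alpha,\qquad\re F(Z_\alpha)>\eps/2.
\]

Put $\varphi_p=\varphi(p\cdot p)$ and $\psi_q=\psi(q\cdot q)$. Let $F_1$ be the form obtained from \eqref{eq:factor} on replacing $\xi$ by $\pi(p)\xi$ and $\xi'$ by $\pi'(q)\xi'$. Then
\[
|F_1(z,w)|\leq2\|z\|_{\varphi_p}\|w\|_{\psi_q},\qquad\|F_1-F\|\leq8\sqrt\gamma\leq s^2.
\]
Thus $F_1$ extends to $\mathcal{H}_{\varphi_p}\times\mathcal{H}_{\psi_q}$, and it vanishes when $z\in p^\perp\M p^\perp$ or $w\in q^\perp\N q^\perp$. In particular, $\re F_1(p,q)\geq1-\eta-s^2$. By \eqref{eq:choice} we also have
\begin{equation}\label{eq:off}
|F_1(z-pzp,q)|\leq3s^2\|z\|,\qquad|F_1(p,w-qwq)|\leq3s^2\|w\|.
\end{equation}

\emph{A gliding hump.} With $b_\alpha=pu_\alpha p^\perp$ and $c_\alpha=p^\perp u_\alpha p$, consider the normal positive functionals
\[
\tau_\alpha(z)=\varphi_p\big(\Theta_\alpha(p^\perp zp^\perp)\big)=t_\alpha\E\varphi_p(b_\alpha zb_\alpha^*+c_\alpha^*zc_\alpha).
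\]
Let $e\in A$ be a positive contraction and let $k=\min\{1,2(1-e_\beta)\}$. Since $kp^\perp=p^\perp$ and $p^\perp ep^\perp\leq2e+2pep\leq2(e+x_\beta)$, we have
\[
p^\perp ep^\perp\leq2k(e+x_\beta)k\leq8(1-e_\beta).
\]
The middle term belongs to $A$, and $\|\varphi-\varphi_p\|\leq2\sqrt\gamma$. Therefore
\[
\lim_\alpha\tau_\alpha(e)\leq8\gamma+88\sqrt\gamma<s^2/2.
\]
Let $N=N(s)$ and $\beta_0=\beta$. For $i=1,\dots,N$, choose first $\alpha_i$ with $\tau_{\alpha_i}(e_{\beta_{i-1}})<s^2/2$, and then, by normality, $\beta_i\geq\beta_{i-1}$ with $\tau_{\alpha_i}(1-e_{\beta_i})<s^2/2$. The positive elements $r_i=e_{\beta_i}-e_{\beta_{i-1}}$ satisfy
\begin{equation}\label{eq:hump}
\sum_ir_i\leq1,\qquad\tau_{\alpha_i}(1-r_i)<s^2.
\end{equation}
We make these choices so that the analogous inequalities hold in the second variable too. Write $Z_i$, $t_i$ and $(u^i,v^i)$ for the objects with index $\alpha_i$.

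\emph{The final estimate.} Put $\theta=s/22$. We can replace $t_i$ by any larger number, by letting $(u^i,v^i)$ take the value $(P_{\alpha_i},Q_{\alpha_i})$ with a suitable probability. This affects neither $Z_i$, nor $\tau_{\alpha_i}$, nor the bounds of Lemma~\ref{lem:drift}. So we assume that $n_i=\theta t_i/N$ is a positive integer; in particular, $1/t_i\leq s$.

Let $J_i$ have $n_i$ elements, and let $(u_j,v_j)_{j\in J}$ be independent pairs, distributed as $(u^i,v^i)$ for $j\in J_i$. By Lemma~\ref{lem:drift} and \eqref{eq:hump}, Lemma~\ref{lem:glue} applies to $(u_j)$, $p$, $\varphi_p$ and to $(v_j)$, $q$, $\psi_q$. We obtain random contractions $U$ and $V$, maps $\Lambda_i$ and $\Lambda_i'$, and the sums
\[
X=\sum_j\Lambda_{i(j)}(u_j-\E u_j),\qquad Y=\sum_j\Lambda'_{i(j)}(v_j-\E v_j).
\]

Write $z^\flat=z-p^\perp zp^\perp$ in $\M$ and $w^\flat=w-q^\perp wq^\perp$ in $\N$, and put
\begin{gather*}
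m_i=t_i(\E u^i-1)^\flat,\qquad m_i'=t_i(\E v^i-1)^\flat,\\
K_i=t_i\E\big((u^i-\E u^i)^\flat\otimes(v^i-\E v^i)^\flat\big).
\end{gather*}
Then $\|m_i\|,\|m_i'\|\leq22$. Since $P_{\alpha_i}^\flat=p$ and $Q_{\alpha_i}^\flat=q$,
\[
(\flat\otimes\flat)Z_i=K_i+m_i\otimes q+p\otimes m_i'+t_i^{-1}m_i\otimes m_i'.
\]
Hence $K_i$ has projective norm $O(1)$, and
\begin{equation}\label{eq:Zi}
F_1(Z_i)=F_1(K_i)+F_1(m_i,q)+F_1(p,m_i')+O(s).
\end{equation}
The form $F_1(\Lambda_i\,\cdot,\Lambda_i'\,\cdot)$ is within $O(s)$ of $F_1$ in $\mathcal{B}(\M\times\N)$. Using Lemma~\ref{lem:glue}(b),(c) and independence, we get
\[
\E F_1(U-p,V-q)=\E F_1(X,Y)+O(s^{3/2})=\frac\theta N\sum_iF_1(K_i)+O(s^{3/2}).
\]
By Lemma~\ref{lem:glue}(a) and two applications of \eqref{eq:off},
\[
F_1(\E U-p,q)=\frac\theta N\sum_iF_1(pm_ip,q)+O(s^2)=\frac\theta N\sum_iF_1(m_i,q)+O(s^2),
\]
and similarly for $F_1(p,\E V-q)$. Adding these three estimates and using \eqref{eq:Zi}, we arrive at
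\[
\E F_1(U,V)=F_1(p,q)+\frac\theta N\sum_iF_1(Z_i)+O(s^{3/2}).
\]
The left-hand side has modulus at most $1+s^2$. The real part of the right-hand side is at least $1-\eta+\theta\eps/2-O(s^{3/2})$. Since $\eta=s^{3/2}$, we conclude that $\eps=O(\sqrt s)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:predual}]
Let $T\in\mathcal{L}(A,\N_*)$ and $0<2\eps<\|T\|$. Theorem~\ref{thm:main}, applied to $A\times\N$, gives $S\in\mathcal{L}(A,\N^*)$ with $\|S-T\|<\eps$ which attains its norm at some $x$. The space $\N^*$ is the $\ell_1$-sum of $\N_*$ and the singular functionals. Write $S=S_n+S_s$ accordingly. Then $\|S_n-T\|<\eps$ and $\|S_s\|<\eps$, so $S_nx\neq0$. Take a contraction $\chi\in\N^{**}$ with $\chi(S_sx)=\|S_sx\|$, and define
\[
S'z=S_nz+\chi(S_sz)\frac{S_nx}{\|S_nx\|}\qquad(z\in A).
\]
Then $\|S'z\|\leq\|Sz\|$ for all $z$, with equality at $x$. So $S'\in\mathcal{L}(A,\N_*)$ attains its norm, and $\|S'-T\|<2\eps$.
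\end{proof}

The negative results need two more lemmas. The first is a weak quantitative form of the central limit theorem. We denote by $\eps_1,\eps_2,\dots$ independent symmetric random signs.

\begin{lemma}\label{lem:clt}
There is $0<\kappa<1$ such that $\E|\sum_k\alpha_k\eps_k|\leq\kappa\|\alpha\|_2+2\|\alpha\|_\infty$ for every finite sequence $\alpha$ of complex numbers.
\end{lemma}

\begin{proof}
We may assume $\|\alpha\|_2=1$ and $\|\alpha\|_\infty\leq1/2$. With $S=|\sum_k\alpha_k\eps_k|$,
\[
\E(S^2-1)^2=2\sum_{k\neq l}(\re\alpha_k\overline{\alpha_l})^2=1+\Big|\sum_k\alpha_k^2\Big|^2-2\sum_k|\alpha_k|^4\geq\frac12.
\]
On the other hand, by the Cauchy-Schwarz and Khintchine inequalities,
\[
\E(S^2-1)^2\leq\big(\E(S-1)^2\big)^{1/2}\big(\E(S+1)^6\big)^{1/2}=O\big((1-\E S)^{1/2}\big).\qedhere
\]
\end{proof}

The second lemma records what the second derivative says at a point where the norm is attained.

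\begin{lemma}\label{lem:test}
Let $x,d_1,\dots,d_n\in\M$ and $y\in\N$ be contractions, and let $h_1,\dots,h_n\in\N$ be self-adjoint with $\frac1n\sum_kh_k^2\leq1$. Put $w_k=(1-|x^*|)^{1/2}d_k(1-|x|)^{1/2}$.
\begin{enumerate}
\item[(a)] For all $G\in\mathcal{B}(\M\times\N)$ and $a_k\in\M$,
\[
\Big|\frac1n\sum_kG(a_k,h_ky)\Big|\leq4\|G\|\max_k\|a_k\|.
\]
\item[(b)] If $G(x,y)=\|G\|$ and the $g_k\in\M$ are self-adjoint contractions, then
\[
\re\frac1n\sum_kG\big(g_k(x+w_k),h_ky\big)\leq\|G\|.
\]
\item[(c)] Let $G$ be a trilinear form on $\M\times\N\times\N$, and let $z,\rho\in\N$ be contractions with $\rho=\rho^*$. If $G(x,y,z)=\|G\|$, then
\[
\Big|\frac1n\sum_kG(w_k,h_ky,\rho z)\Big|\leq\|G\|.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from Lemma~\ref{lem:GT} and the Cauchy-Schwarz inequality, since $\frac1n\sum_k\|h_ky\|_\psi^2\leq2$ for every state $\psi$.

Let $x=v|x|$ be the polar decomposition. For $|\lambda|\leq1$, the element
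\[
x+\lambda w_k=\begin{pmatrix}|x^*|^{1/2}&(1-|x^*|)^{1/2}\end{pmatrix}
\begin{pmatrix}v&0\\0&\lambda d_k\end{pmatrix}
\begin{pmatrix}|x|^{1/2}\\(1-|x|)^{1/2}\end{pmatrix}
\]
is a contraction. In (b) this forces $G(w_k,y)=0$. So, for self-adjoint $g$ and $h$, the function
\[
t\longmapsto\re G\big(e^{itg}(x+\lambda w_k),e^{-ith}y\big)
\]
has a maximum at $t=0$. For $g=0$, its first derivative gives $\im G(x+\lambda w_k,hy)=0$ for all $|\lambda|\leq1$. Hence $G(w_k,hy)=0$ for every self-adjoint $h$. For $\lambda=1$, $g=g_k$ and $h=h_k$, its second derivative now gives
\[
2\re G\big(g_k(x+w_k),h_ky\big)\leq\re G\big(g_k^2(x+w_k),y\big)+\re G(x,h_k^2y).
\]
Averaging over $k$ proves (b).

For (c), let $|\lambda|=1$. The mean of $G(x-\eps_1\eps_2\lambda w_k,e^{it\eps_1h_k}y,e^{it\eps_2\rho}z)$ is
\[
G\big(x,\cos(th_k)y,\cos(t\rho)z\big)+\lambda G\big(w_k,\sin(th_k)y,\sin(t\rho)z\big).
\]
Its real part is at most $\|G\|$, with equality at $t=0$. Therefore
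\[
2\re\lambda G(w_k,h_ky,\rho z)\leq\re G(x,h_k^2y,z)+\re G(x,y,\rho^2z),
\]
and we average over $k$ again.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bpb}]
It is enough to prove the assertion on operators. The bilinear one follows by taking $\N=B^{**}$, and the last one follows from it and \cite{KLM}.

Suppose that $A$ has only finitely many classes of irreducible representations of dimension at least two, all finite-dimensional. They separate the points of the commutator ideal, so this ideal is finite-dimensional. It is then a direct summand with commutative complement, contrary to the hypothesis. Thus $A$ has an infinite-dimensional irreducible representation, or infinitely many inequivalent ones of dimension at least two.

Fix $n$, and let $\Omega=\{\pm1\}^{2n}$, with the uniform probability and coordinates $\eps_k,\eps_k'$ $(1\leq k\leq n)$. By the above, there are a finite direct sum $\pi$ of inequivalent irreducible representations and an orthonormal family $(\xi_1^\omega,\xi_2^\omega)_{\omega\in\Omega}$, with each pair lying in a single summand. The algebra $\pi(A)''$ is a direct summand of $A^{**}$ and contains the rank one operators $e_{ij}^\omega=\langle\cdot,\xi_j^\omega\rangle\xi_i^\omega$. Kadison's transitivity theorem provides a positive contraction $x_0\in A$ with $\pi(x_0)\xi_1^\omega=\xi_1^\omega$ and $\pi(x_0)\xi_2^\omega=0$ for all $\omega$. For $a\in A^{**}$, put $a_{ij}(\omega)=\langle\pi(a)\xi_j^\omega,\xi_i^\omega\rangle$.

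In $\N$ choose $2n$ nonzero orthogonal projections $q_k^\pm$, and normal states $\psi_k^\pm$ with $\psi_k^\pm(q_k^\pm)=1$. Let $\psi$ be the mean of these states and let $h_k=\sqrt n\,(q_k^+-q_k^-)$. The elements $1,h_1,\dots,h_n$ are orthonormal in the GNS space of $\psi$. So, for a contraction $b\in\N$, the numbers $\alpha_k=\psi(h_kb)$ satisfy
\[
|\psi(b)|^2+\|\alpha\|_2^2\leq1,\qquad\|\alpha\|_\infty\leq n^{-1/2}.
\]
Put $Tb=\sum_k\psi(h_kb)\eps_k$, $T'b=\sum_k\psi(h_kb)\eps_k'$ and $c=(2/(1+\kappa^2))^{1/2}>1$, and define
\[
F(a,b)=\E\Big(a_{11}\psi(b)+\frac c2\big(a_{12}\,Tb+a_{21}\,T'b\big)\Big).
\]
If $a$ is a contraction, then $|a_{12}|$ and $|a_{21}|$ are at most $(1-|a_{11}|^2)^{1/2}$. By the independence of $Tb$ and $T'b$, and Lemma~\ref{lem:clt},
\begin{align*}
|F(a,b)|^2&\leq|\psi(b)|^2+\frac{c^2}4\,\E\big(|Tb|+|T'b|\big)^2\\
&=|\psi(b)|^2+\frac{c^2}2\big(\|\alpha\|_2^2+(\E|Tb|)^2\big)\leq1+O(n^{-1/2}).
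\end{align*}
Moreover, $F(x_0,\cdot)=\psi$. So $F$ defines an operator from $A$ to $\N_*$ whose norm tends to $1$ as $n\to\infty$, and which maps $x_0$ to a unit vector.

Assume that $(A,\N_*)$ has the property. Then, for large $n$, there are a form $G$ on $A\times\N$ and contractions $x\in A$, $y\in\N$ such that
\[
G(x,y)=\|G\|=1,\qquad\|G-F\|=o(1),\qquad\|x-x_0\|=o(1).
\]
In particular, $\psi(y)=F(x_0,y)\to1$. Extend $G$ to $A^{**}\times\N$ by weak$^*$ continuity in the first variable, and apply Lemma~\ref{lem:test} with
\[
d_k=\sum_\omega\eps_k(\omega)\eps_k'(\omega)e_{22}^\omega,\qquad g_k=\sum_\omega\eps_k'(\omega)(e_{12}^\omega+e_{21}^\omega).
\]
Since $x_0d_k=d_kx_0=0$, the uniform continuity of the functional calculus gives $\max_k\|w_k-d_k\|=o(1)$. Parts (a) and (b) of the lemma then yield
\[
\re\frac1n\sum_kF\big(g_k(x_0+d_k),h_ky\big)\leq1+o(1).
\]
But $g_k(x_0+d_k)=\sum_\omega\big(\eps_k(\omega)e_{12}^\omega+\eps_k'(\omega)e_{21}^\omega\big)$. So the mean on the left equals $\frac cn\sum_k\psi(h_k^2y)=c\,\psi(y)$, which tends to $c>1$. This is a contradiction.
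\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:multi}]
Consider first unital algebras and a form $F$ of norm one, and let $0<\eta<1$. By the Russo-Dye theorem, after multiplying each variable by a unitary we may assume $\re F(1,\dots,1)>1-\eta$. The projective tensor product of the algebras is a unital Banach algebra, so we can use the known argument for the strong subdifferentiability of such an algebra at its unit (see \cite{MMPR}). Every $Z\in\mathcal{T}(1,\dots,1)$ has the form $t(w-1)$ with $\|w\|\leq1$, whence $\|e^{sZ}\|\leq1$ for $s>0$. If $\|Z\|=1$ and $s=\sqrt\eta$, then
\[
1\geq\re F(e^{sZ})\geq1-\eta+s\re F(Z)-s^2.
\]
Thus $\re F(Z)\leq2\sqrt\eta$, and Lemma~\ref{lem:HB} gives a norm attaining form within $2\sqrt\eta$ of $F$.

Now let $A$ be as in the second assertion, without unit. It suffices to treat $n=3$. Indeed, if $F(x,y,z)\prod_{i\geq4}\psi(z_i)$, with $\psi$ a state, is a limit of norm attaining forms, then so is $F$: freeze the extra variables at points where the norms are attained.

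Let $a\in A$ be self-adjoint with uncountable spectrum, and let $\mu$ be a nonatomic probability on the nonzero part of that spectrum. The states of $A$ extending $\mu$ from $C^*(a)$ form a nonempty weak$^*$ compact convex set. By the Markov-Kakutani theorem one of them, say $\psi$, is invariant under conjugation by all the $e^{ita}$. Then $a$, and hence every bounded Borel function $f(a)\in A^{**}$, centralizes $\psi$. It follows that $|\psi(f(a)y)|\leq\|f\|_{L_1(\mu)}\|y\|$.

Let $h_{m,k}\in A^{**}$ $(m\geq0,\ 1\leq k\leq2^m)$ be the functions of $a$ given by an $L_2(\mu)$-normalized Haar system, and let $\rho_m=2^{-m/2}\sum_kh_{m,k}$. Thus $\rho_m^2=2^{-m}\sum_kh_{m,k}^2=1$. For a contraction $y$ we have $|\psi(h_{m,k}y)|\leq2^{-m/2}$. By Bessel's inequality, both $\sum_{m,k}|\psi(h_{m,k}y)|^2$ and $\sum_m|\psi(\rho_my)|^2$ are at most $1-|\psi(y)|^2$.

Let $e\in A$ be strictly positive. Since $A$ has no unit, the spectrum of $e$ contains a sequence $\lambda_0>\lambda_1>\cdots$ tending to $0$. The projections $p_l=\chi_{\{\lambda_l\}}(e)\in A^{**}$ are nonzero, so there are normal states $\omega_l$ with $\omega_l(p_l)=1$. Split $\{1,2,\dots\}$ into consecutive blocks $I_m$ of cardinality $2^{2^m}$. Identify $I_m$ with $\{\pm1\}^{2^m}$, with the uniform probability and coordinates $\eps_k$. Define functions on $I_m$ by
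\[
x^{(m)}(l)=\omega_l(x),\qquad T_my=\sum_k\psi(h_{m,k}y)\eps_k.
\]
Fix $1<c<1/\kappa$, and then $\delta>0$ so small that
\begin{equation}\label{eq:delta}
c\Big(1-\frac{3\delta}{1-c\kappa}\Big)>1+6\delta.
\end{equation}
Choose $m_0$ with $2c\sum_{m\geq m_0}2^{-m/2}\leq\delta$, and put
\[
F(x,y,z)=\omega_0(x)\psi(y)\psi(z)+c\sum_{m\geq m_0}\psi(\rho_mz)\,\E\big(x^{(m)}\,T_my\big).
\]
For contractions $x,y,z$, write $r=|\psi(y)\psi(z)|$. Lemma~\ref{lem:clt} and the Cauchy-Schwarz inequality give
\begin{equation}\label{eq:tri}
\begin{aligned}
|F(x,y,z)|&\leq r+c\kappa\big(1-|\psi(y)|^2\big)^{1/2}\big(1-|\psi(z)|^2\big)^{1/2}+\delta\\
&\leq1+\delta-(1-c\kappa)(1-r).
\end{aligned}
\end{equation}
We extend trilinear forms to $A^{**}$ by weak$^*$ continuity, one variable at a time, starting with the first. This operation is linear and isometric. With $d_{m,k}=\sum_{l\in I_m}\eps_k(l)p_l$ and $m\geq m_0$, we have
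\[
F(p_0,y,z)=\psi(y)\psi(z),\qquad F(d_{m,k},y,z)=c\,\psi(h_{m,k}y)\psi(\rho_mz)\qquad(y,z\in A^{**}).
\]
In particular, $1\leq\|F\|\leq1+\delta$.

Suppose that $\|G-F\|\leq\delta$ and that $G(x,y,z)=\|G\|$ for contractions $x,y,z\in A$. Then $|F(x,y,z)|\geq1-2\delta$, so \eqref{eq:tri} gives $r\geq1-3\delta/(1-c\kappa)$. Put
\[
w_{m,k}=(1-|x^*|)^{1/2}d_{m,k}(1-|x|)^{1/2}.
\]
Both square roots belong to $1+A$. Since $e$ is strictly positive, $\|\chi_{(0,t]}(e)x'\|\to0$ as $t\to0$ for every $x'\in A$. Hence $\max_k\|w_{m,k}-d_{m,k}\|\to0$ as $m\to\infty$. Parts (a) and (c) of Lemma~\ref{lem:test} now give
\[
cr=\Big|2^{-m}\sum_kF(d_{m,k},h_{m,k}y,\rho_mz)\Big|\leq\|G\|+4\|G-F\|+o(1)\leq1+6\delta+o(1).
\]
This contradicts \eqref{eq:delta}. So no trilinear form within distance $\delta$ of $F$ attains its norm.
\end{proof}

\end{document}
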